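\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title[The Free Euler Equations]{Existence and Blow-up for the Free Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

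\begin{abstract}
In 2019, Voiculescu derived Euler equations for the trace-preserving vector fields of a semicircular system. We settle the two basic questions about their smooth solutions. First, the equations are locally well-posed in the Sobolev spaces of order $r>7/2$ associated with the number operator. Second, for every number $n\geq 2$ of variables, there is a smooth solution which becomes singular in finite time. Its velocity stays bounded and its pressure is smooth and constant in time, but its Lagrangian flow leaves the automorphism group of the free group factor. We express the projection onto the trace-preserving fields in the calculus of Mai and Speicher for the divergence operator of It\^o type.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Free probability has its own version of the equations of an ideal fluid. Voiculescu obtained it in \cite{Voi19} by applying Arnold's method \cite{Arn66} to the Lie algebra of those noncommutative vector fields which preserve the distribution of a semicircular system.

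Let $s_1,\dots,s_n$, with $n\geq2$, be a standard semicircular system generating the tracial von Neumann algebra $(M,\tau)$. A \emph{vector field} $v=(v_1,\dots,v_n)\in L^2(M)^n$ acts on polynomials as the derivation $D_v$ with $D_vs_j=v_j$. It is \emph{divergence-free} if $\tau\circ D_v=0$, or equivalently, if it is orthogonal to all cyclic gradients. We write $\Pi$ for the orthogonal projection onto the divergence-free fields, and $\X$ for the real Hilbert space of divergence-free fields with selfadjoint components. The \emph{free Euler equations} for a curve $v$ in $\X$ are
\begin{equation}\label{eq:euler}
\dot v+\Pi(D_vv)=0,\qquad\text{where } D_vv=(D_vv_1,\dots,D_vv_n).
\end{equation}

As for the classical equations, one wants to know whether the initial value problem has a unique solution for short times, and whether smooth solutions stay smooth. In \cite{Voi19}, the equations were given a meaning beyond polynomials, and it was shown that the moments of the \emph{cyclic vorticity} $i\sum_j[s_j,v_j]$ are conserved; the analytic theory was left open. Jekel, Li, and Shlyakhtenko \cite{JLS22} formulated the equations for more general potentials and proposed their rigorous study. Ito and Miyagawa \cite{IM24}, motivated by the search for non-stationary solutions, described bases of the range and the kernel of $\Pi$. To our knowledge, neither a general existence or uniqueness theorem nor a singular solution has been known.

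To describe $\Pi$, we use a criterion of Mai and Speicher \cite{MS21}. They characterized cyclic gradients by an integrability condition which involves only the noncommutative derivatives, and they integrated gradients by means of a divergence operator and the associated number operator. Such a divergence need not respect the multiplication: for the one of It\^o type, the Chebyshev basis takes over the role of the monomials. The paper \cite{Voi19} is named there as a possible field of application, but the equations are not considered. In the Chebyshev basis, $\Pi$ becomes an average over rotations of words, and for divergence-free $v$ the derivation $D_v$ acts on words by local substitutions. This yields estimates on the spaces $H^r$, the domains of the powers $(N+\id)^r$ of the number operator $N$, and on the algebra $H^\infty=\bigcap_rH^r$ of \emph{smooth} elements; see Section \ref{sec:prelim} for the definitions. With $Q_k$ the projection onto the $k$-th eigenspace of $N$, we put
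\[
\|f\|_*:=\sum_{k\geq0}(k+1)^3\|Q_kf\|_2 .
\]

\begin{theorem}\label{thm:local}
Let $r>7/2$ and $v_\ini\in\X\cap H^r$. Then \eqref{eq:euler} has a unique maximal solution
\[
v\in C([0,T^*);\X\cap H^r)\cap C^1([0,T^*);H^{r-1}),\qquad 0<T^*\leq\infty,
\]
with $v(0)=v_\ini$. Moreover, the following statements hold:
\begin{enumerate}
\item The norm $\|v(t)\|_2$ is constant, and on compact subintervals of $[0,T^*)$ the solution depends continuously in $H^r$ on $v_\ini$.
\item The lifetime $T^*$ does not depend on $r$. If $v_\ini$ is smooth, then so is $v(t)$ for all $t<T^*$.
\item If $T^*<\infty$, then $\int_0^{T^*}\|v(t)\|_*\,dt=\infty$ and $\|v(t)\|_{H^r}\geq C_r^{-1}(T^*-t)^{-1}$.
\item\label{it:voi} If $v_\ini$ is polynomial, then for small times $v$ is a solution in the class $\mathcal C_{\infty,1}$ of \cite{Voi19}.
\end{enumerate}
\end{theorem}

The cyclic vorticity is transported by the flow, like the vorticity of a planar fluid, and so one might expect that $T^*=\infty$. Our main result says that this fails, already for two variables. By a \emph{Lagrangian flow} of $v$ we mean a family of trace-preserving automorphisms $\beta_t$ of $M$ with $\beta_0=\id$ and $\frac{d}{dt}\beta_t(s_j)=\beta_t(v_j(t))$.

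\begin{theorem}\label{thm:blowup}
For every $n\geq2$, there is a smooth $v_\ini\in\X$ for which $T^*\leq\pi/2$. In particular, the solution satisfies $\|v(t)\|_{H^r}\to\infty$ as $t\uparrow T^*$ for every $r>7/2$. It has the following further properties:
\begin{enumerate}
\item We have $\|v_j(t)\|_\infty\leq2\sqrt2$ for all $j$ and all $t<T^*$.
\item The pressure term $(\id-\Pi)(D_vv)$ is smooth and independent of $t$.
\item\label{it:lagr} It has a Lagrangian flow which extends to a family $(\beta_t)_{t\in\R}$ of trace-preserving endomorphisms of $M$, with $\beta_t(s_j)$ real-analytic in $t$. The endomorphism $\beta_{\pi/2}$ is not surjective.
\end{enumerate}
\end{theorem}

Hence no operator norm bound on the velocity, the cyclic vorticity, or the pressure term prevents a singularity. Since $\rho v(\rho t)$ is a solution for every $\rho>0$, smallness of the initial value does not prevent it either.

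\begin{example}\label{ex:steady}
Consider the circular element $c=(s_1+is_2)/\sqrt2$. For selfadjoint $\kappa$, we denote by $\Lambda\kappa$ the field $(v_1,v_2,0,\dots,0)$ with selfadjoint components determined by
\begin{equation}\label{eq:Lambda}
(v_1+iv_2)/\sqrt2=ic\kappa .
\end{equation}

1) For $\kappa=1$, we get the rigid rotation $(-s_2,s_1,0,\dots,0)$. It is a stationary solution, with pressure $\frac12(s_1^2+s_2^2)$.

2) If $\kappa$ is a smooth real function of $c^*c$, then $\Lambda\kappa$ is again stationary, by Section \ref{subsec:reduction}. Its Lagrangian flow is $c\mapsto ce^{it\kappa}$.

3) The initial value in Theorem \ref{thm:blowup} is $\Lambda(U\kappa U^*)$. Here $\kappa$ is as in 2) and takes each of the values $\pm1$ on a whole spectral interval, and $U$ is a smooth unitary commuting with $\kappa^2$. The conjugation leaves the pressure unchanged, so that the flow remains explicit. One can take $\|U-1\|_\infty$ arbitrarily small.
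\end{example}

\begin{remark}
The passage from estimates to Theorem \ref{thm:local} follows the classical energy method \cite{Kat72,BKM84,LO97}. The endomorphisms in Theorem \ref{thm:blowup} are formally similar to those of the Cuntz algebras \cite{Cun80}, and the recursion which rules out surjectivity is of the kind known from branching processes and from reconstruction on trees \cite{EKPS00}. Solutions with a trivial pressure were used by Drivas and Elgindi \cite[Section 6]{DE23} to produce blow-up for the commutative Euler equations in infinite dimension. Our construction shares this strategy, but the singularity arises from freeness and needs only two variables.

Blow-up is meant here, as usual, as the loss of smoothness. We do not decide whether the singular solution can be continued in a weaker class, such as the algebra $\mathcal B_{\infty,1}$ of \cite{Voi19}. Nor do we claim that the exponent $7/2$ is optimal.
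\end{remark}

We close the introduction with an outline. Section \ref{sec:prelim} fixes notation and recalls standard facts. In Section \ref{sec:calculus}, we use the It\^o calculus to describe $\Pi$, and we estimate $D_v$. Section \ref{sec:transport} develops the existence theory for a general class of transport equations. In Section \ref{sec:circular}, we find a second member of this class, besides \eqref{eq:euler}, which produces solutions of \eqref{eq:euler} with explicit flows. Section \ref{sec:nonsurj} shows that one of these flows is not invertible. The two theorems are then deduced in Section \ref{sec:proofs}.

\section{PRELIMINARIES}\label{sec:prelim}

Constants $C$ may change from line to line and never depend on the elements being estimated. Operators on $L^2(M)$ act on tuples componentwise, and $\|\cdot\|_2$ also denotes the Hilbert norm of a tuple.

\subsection{Nc and cyclic derivatives}

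The $s_j$ satisfy no algebraic relation, so $\Pol=\C\langle s_1,\dots,s_n\rangle$ is a free algebra. Let $\partial_j:\Pol\to\Pol\otimes\Pol$ be the derivations with $\partial_js_i=\delta_{i,j}1\otimes1$. With the flip $\sigma$ and the multiplication map $\mu$, the cyclic derivatives are $\D_j=\mu\circ\sigma\circ\partial_j$. Writing $(a\otimes b)\sharp x=axb$, we have for $q\in\Pol$
\[
D_vq=\sum_j(\partial_jq)\sharp v_j,\qquad \tau(D_vq)=\sum_j\tau(v_j\,\D_jq),\qquad(\D_jq)^*=\D_j(q^*).
\]
Thus $\Pi$ commutes with the involution. We shall use the following criterion, which complements those of \cite{Voi00}.

\begin{theorem}[{\cite[Theorem 1.1]{MS21}}]\label{thm:MS}
A tuple $a\in\Pol^n$ is of the form $(\D_1q,\dots,\D_nq)$ with $q\in\Pol$ if and only if $\partial_ia_j=\sigma(\partial_ja_i)$ for all $i,j$.
\end{theorem}

\subsection{Wick polynomials}

For words $\alpha$ in the letters $1,\dots,n$, the \emph{Wick polynomials} are defined by
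\begin{equation}\label{eq:wick}
W_\emptyset=1,\qquad W_j=s_j,\qquad W_{ji\alpha}=s_jW_{i\alpha}-\delta_{i,j}W_\alpha .
\end{equation}
They are the alternating products of Chebyshev polynomials and form an orthonormal basis of $L^2(M)$; see \cite{BS98,Voi19}. If $\bar\alpha$ denotes the reversed word, then $W_\alpha^*=W_{\bar\alpha}$ and
\begin{equation}\label{eq:product}
W_\alpha W_\beta=\sum_{\alpha=\alpha'\gamma,\ \beta=\bar\gamma\beta'}W_{\alpha'\beta'} .
\end{equation}
We say that $|\gamma|$ pairs of letters are \emph{contracted} in the corresponding term. An induction based on \eqref{eq:wick} shows that $\partial_j$ acts on Wick polynomials as it does on monomials:
\begin{equation}\label{eq:dwick}
\partial_jW_\alpha=\sum_{\alpha=\beta j\gamma}W_\beta\otimes W_\gamma .
\end{equation}
Let $Q_k$ be the finite rank projection onto the span of the $W_\alpha$ with $|\alpha|=k$. The elements of its range are called \emph{homogeneous of degree $k$}. We put $N=\sum_kkQ_k$, $L=N+\id$, and $\|f\|_{H^r}=\|L^rf\|_2$. By the Cauchy--Schwarz inequality, $\|f\|_*\leq C\|f\|_{H^r}$ for $r>7/2$.

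\subsection{Smooth elements}

The following is a standard consequence of Bo\.zejko's version of the Haagerup inequality \cite{Boz99}; compare \cite{Jol90}.

\begin{lemma}\label{lem:smooth}
For $r>3/2$, the space $H^r$ embeds continuously into $M$ and $\|fg\|_{H^r}\leq C\|f\|_{H^r}\|g\|_{H^r}$. If $h\in H^\infty$ is selfadjoint and $F\in C^\infty(\R)$, then $F(h)\in H^\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:product} and the Cauchy--Schwarz inequality, left or right multiplication by $Q_kf$ is a sum of $k+1$ operators of norm at most $\|Q_kf\|_2$, each of which shifts the degree by a fixed amount of modulus at most $k$. Hence
\[
\|f\|_\infty\leq\sum_k(k+1)\|Q_kf\|_2\leq C\|f\|_{H^r}.
\]
Likewise, the terms $(Q_kf)(Q_mg)$ with $k\leq m$ contribute at most $2^r\|g\|_{H^r}\sum_k(k+1)\|Q_kf\|_2$ to $\|fg\|_{H^r}$, and the terms with $k>m$ are treated symmetrically.

The same decomposition shows that $\theta\mapsto x^\theta=e^{i\theta N}xe^{-i\theta N}$ is smooth in operator norm for $x\in H^\infty$. Conversely, if $x\in M$ has this property, then applying $x^\theta$ to the vector $1$ gives $x\in H^\infty$. By Duhamel's formula, all $\theta$-derivatives of $\exp(iyh^\theta)$ grow at most polynomially in $y\in\R$. We may assume that $F$ has compact support, and Fourier inversion then shows that $F(h)^\theta=F(h^\theta)$ is smooth in $\theta$.
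\end{proof}

\subsection{Free products}\label{subsec:free}

Let $B_1*B_2$ be a free product of tracial von Neumann algebras, and let $B\subseteq B_2$ be a von Neumann subalgebra. Consider $y=d_0x_1d_1\cdots x_md_m$ with $m\geq1$, $d_i\in B_1$, and $x_i\in B_2$, where all $x_i$ and $d_1,\dots,d_{m-1}$ have trace zero. The orthogonal decomposition of $L^2(B_1*B_2)$ into reduced words gives
\begin{equation}\label{eq:free}
\|y\|_2=\prod_{i=0}^m\|d_i\|_2\prod_{i=1}^m\|x_i\|_2,\qquad
E_{B_1*B}(y)=d_0E_B(x_1)d_1\cdots E_B(x_m)d_m ,
\end{equation}
where $E$ denotes the trace-preserving conditional expectation.

\section{DIFFERENTIAL CALCULUS FOR DIVERGENCE-FREE FIELDS}\label{sec:calculus}

\subsection{The It\^o divergence and the projection $\Pi$}

The divergence of It\^o type from \cite[Section 7]{MS21} is given by $\partial_j^\star(W_\beta\otimes W_\gamma)=W_{\beta j\gamma}$. By \eqref{eq:dwick}, its number operator $\sum_j\partial_j^\star\circ\partial_j$ is $N$. For $a\in\Pol^n$, we define $Ra\in\Pol^n$ by
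\[
(Ra)_j:=a_j+\sum_{i}\partial_i^\star\big(\sigma(\partial_ja_i)\big).
\]
This is the expression which \cite{MS21} obtains for the cyclic gradient of a cyclic divergence of $a$; it equals $La_j$ if $a$ is a cyclic gradient. We show that $R$ also computes $\Pi$. That $\Pi$ respects the grading is due to Voiculescu \cite{Voi02}; see also \cite{IM24}.

\begin{lemma}\label{lem:leray}
On $\Pol^n$, we have $\Pi=\id-L^{-1}R$. In particular, $\Pi$ commutes with every $Q_k$, and $\X$ contains no nonzero field of degree $0$.
\end{lemma}

\begin{proof}
Write $a_j=\sum_\alpha t_{j\alpha}W_\alpha$. This identifies $\Pol^n$ isometrically with the finitely supported functions $t$ on nonempty words. By \eqref{eq:dwick}, the coefficients of $W_\beta\otimes W_\gamma$ in $\partial_ia_j$ and in $\sigma(\partial_ja_i)$ are $t_{j\beta i\gamma}$ and $t_{i\gamma j\beta}$, respectively. So Theorem \ref{thm:MS} says that $a$ is a cyclic gradient if and only if $t$ is invariant under rotations of words. The coefficient of $W_\alpha$ in $(Ra)_j$ is
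\[
t_{j\alpha}+\sum_{\alpha=\beta i\gamma}t_{i\gamma j\beta},
\]
which is the sum of $t$ over the $|\alpha|+1$ rotations of $j\alpha$. Thus $L^{-1}R$ is the average over rotations, that is, the orthogonal projection onto the cyclic gradients.
\end{proof}

\subsection{The derivation $D_v$}

For polynomial $v\in\X$, the derivation $D_v$ commutes with the involution, and $\tau(D_v(g^*f))=0$ shows that it is skew-symmetric on $\Pol$. This is essential for the next lemma. For a general field, the letters on the two sides of the inserted element can be contracted with each other, and we have no polynomial bound for such terms.

\begin{lemma}\label{lem:block}
Let $v\in\X$ be homogeneous of degree $m$. Then $Q_lD_vQ_k=0$ unless
\begin{equation}\label{eq:triangle}
|k-l|<m<k+l,
\end{equation}
and in that case $\|Q_lD_vQ_k\|\leq k\min(k,m)\,\|v\|_2$.
\end{lemma}

\begin{proof}
The derivation $D_v$ raises the degree by at most $m-1$. By skew-symmetry, it also lowers the degree by at most $m-1$. By parity, we may therefore assume that $l=k+m-1-2a$ with an integer $0\leq a\leq m-1$.

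Write $v_j=\sum_{|\eta|=m}v_{j,\eta}W_\eta$, and let $|\alpha|=k$. By \eqref{eq:dwick}, we have $D_vW_\alpha=\sum_{\alpha=\beta j\gamma}(W_\beta v_j)W_\gamma$. We expand both products by \eqref{eq:product}. In a term of degree $l$, exactly $a$ pairs are contracted, say $i$ pairs in the first product and $a-i$ in the second. As $a<m$, every contraction involves a letter of $\eta$. Hence
\[
Q_lD_vW_\alpha=\sum_{i=0}^a\ \sum_{\substack{\alpha=\beta'\beta''j\gamma''\gamma'\\|\beta''|=i,\ |\gamma''|=a-i}}\ \sum_{|\delta|=m-a}v_{j,\,\overline{\beta''}\,\delta\,\overline{\gamma''}}\;W_{\beta'\delta\gamma'} .
\]
The sum is empty unless $a+1\leq k$, which means $m<k+l$. Identify the range of $Q_k$ with $(\C^n)^{\otimes k}$. For fixed $i$ and $|\beta'|$, the corresponding part of the sum is an operator $\id\otimes T_i\otimes\id$, with $T_i:(\C^n)^{\otimes(a+1)}\to(\C^n)^{\otimes(m-a)}$. The matrix entries of $T_i$ are a rearrangement of the $v_{j,\eta}$, so its Hilbert--Schmidt norm is $\|v\|_2$. There are $a+1\leq\min(k,m)$ values of $i$ and $k-a\leq k$ values of $|\beta'|$.
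\end{proof}

\begin{definition}
Let $r\geq1$. A sequence $\lambda=(\lambda_k)_{k\geq0}$ in $[1,\infty)$ is an \emph{$r$-weight} if $\lambda_k$ is nondecreasing and $\lambda_k/(k+1)^r$ is nonincreasing. We put $\|f\|_\lambda^2=\sum_k\lambda_k^2\|Q_kf\|_2^2$.
\end{definition}

\begin{proposition}\label{prop:estimates}
Let $v\in\X$ be polynomial, and let $f$ be a polynomial or a tuple of polynomials. Then the following estimates hold, with constants depending only on $r$:
\begin{enumerate}
\item\label{it:E1} $\|D_vf\|_2\leq C\|v\|_2\|f\|_*$.
\item\label{it:E2} $\|D_vf\|_{H^{r-1}}\leq C\|v\|_{H^r}\|f\|_{H^r}$ for $r>7/2$.
\item\label{it:E3} For every $r$-weight $\lambda$,
\[
\Big|\re\sum_l\lambda_l^2\langle D_vf,Q_lf\rangle\Big|\leq C\big(\|v\|_*\|f\|_\lambda+\|f\|_*\|v\|_\lambda\big)\|f\|_\lambda .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:leray}, each $Q_mv$ lies in $\X$, so Lemma \ref{lem:block} applies to it. Put $a_m=\|Q_mv\|_2$ and $b_k=\|Q_kf\|_2$. All sums below run over triples satisfying \eqref{eq:triangle}; for these, $|l-k|<m$ and $|l-m|<k$. We repeatedly use
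\begin{equation}\label{eq:band}
\sum_{|i-j|<d}x_iy_j\leq2d\,\|x\|_{\ell^2}\|y\|_{\ell^2}.
\end{equation}

(i) For a unit vector $g$, we have $|\langle D_vf,g\rangle|\leq\sum k^2b_ka_m\|Q_lg\|_2$. Now apply \eqref{eq:band} to the indices $m,l$ for fixed $k$.

(ii) We argue in the same way, with the additional factor $(l+1)^{r-1}$. If $m\leq k$, then $l<2k$ and $(l+1)^{r-1}km\leq Cm(k+1)^r$. Applying \eqref{eq:band} to $k,l$ bounds these terms by $C\|v\|_*\|f\|_{H^r}$. If $m>k$, then $l<2m$ and $(l+1)^{r-1}k^2\leq Ck^2(m+1)^{r-1}$. Applying \eqref{eq:band} to $m,l$ bounds these terms by $C\|f\|_*\|v\|_{H^{r-1}}$.

(iii) The numbers $\re\langle D_vQ_kf,Q_lf\rangle$ are antisymmetric in $k,l$. So the left-hand side is at most
\[
\sum_{k<l}\sum_m(\lambda_l^2-\lambda_k^2)\,k\min(k,m)\,a_mb_kb_l .
\]
For $k<l$, the definition of an $r$-weight and Bernoulli's inequality give
\[
\lambda_l^2-\lambda_k^2\leq\lambda_l^2\Big(1-\Big(\frac{k+1}{l+1}\Big)^{2r}\Big)\leq2r\lambda_l^2\,\frac{l-k}{l+1}.
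\]
If $m\leq k$, then $\lambda_l\leq2^r\lambda_k$, and the summand is at most $Cm^2a_m(\lambda_kb_k)(\lambda_lb_l)$. If $m>k$, then $\lambda_l\leq2^r\lambda_m$, and the summand is at most $Ck^2b_k(\lambda_ma_m)(\lambda_lb_l)$. In both cases, \eqref{eq:band} finishes the proof.
\end{proof}

Let $r>7/2$. By Item \eqref{it:E1}, the map $(v,f)\mapsto D_vf$ extends continuously to $\X\times H^r\to L^2(M)$. By Lemma \ref{lem:smooth} and density, $D_v$ is a skew-symmetric $*$-derivation on $H^r$. Item \eqref{it:E2} remains true for $v\in\X\cap H^r$ and $f\in H^r$, and so does Item \eqref{it:E3} for bounded weights.

\section{TRANSPORT SYSTEMS}\label{sec:transport}

We need an existence theorem for two different equations, and the following notion covers both.

\begin{definition}
A \emph{transport system} is a pair $(\E,\Lambda)$ with the following properties:
\begin{enumerate}
\item $\E$ is a closed real subspace of some $L^2(M)^d$ which is invariant under all $Q_k$.
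\item $\Lambda:\E\to\X$ is bounded and real-linear, and $Q_l\Lambda Q_k=0$ for $|k-l|>1$.
\end{enumerate}
With $\Pi_\E$ the orthogonal projection onto $\E$ for the inner product $\re\langle\cdot,\cdot\rangle$, the associated equation is
\begin{equation}\label{eq:transport}
\dot f+\Pi_\E(D_{\Lambda f}f)=0 .
\end{equation}
\end{definition}

Note that $\Pi_\E$ commutes with all $Q_k$. Also, $\Lambda$ is bounded for $\|\cdot\|_*$, and for $\|\cdot\|_\lambda$ uniformly over all $r$-weights.

\begin{theorem}\label{thm:transport}
Let $(\E,\Lambda)$ be a transport system, $r>7/2$, and $f_\ini\in\E\cap H^r$. Then \eqref{eq:transport} has a unique maximal solution $f\in C([0,T^*);\E\cap H^r)\cap C^1([0,T^*);H^{r-1})$ with $f(0)=f_\ini$. Moreover:
\begin{enumerate}
\item We have $T^*\geq(C\|f_\ini\|_{H^r})^{-1}$, and $\|f(t)\|_2$ is constant.
\item If $f_\ini\in H^{r'}$ for some $r'>r$, then $f\in C([0,T^*);H^{r'})$.
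\item\label{it:continuation} If $T^*<\infty$, then $\int_0^{T^*}\|f\|_*\,dt=\int_0^{T^*}\|\Lambda f\|_{H^r}\,dt=\infty$.
\item Let $T<T^*$ and $f^i_\ini\to f_\ini$ in $\E\cap H^r$. Then the solutions $f^i$ exist on $[0,T]$ for large $i$ and converge to $f$ in $C([0,T];H^r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} The difference $g=f-f'$ of two solutions satisfies $\dot g=-\Pi_\E(D_{\Lambda g}f+D_{\Lambda f'}g)$. Skew-symmetry and Proposition \ref{prop:estimates} \eqref{it:E1} give
\begin{equation}\label{eq:stability}
\tfrac{d}{dt}\|g\|_2^2\leq C\|f\|_*\|g\|_2^2 .
\end{equation}
This implies uniqueness. Skew-symmetry also shows that $\|f\|_2$ is constant.

\emph{A priori bounds.} For a solution $f$ and a bounded weight $\lambda$, Proposition \ref{prop:estimates} \eqref{it:E3} yields
\[
\tfrac{d}{dt}\|f\|_\lambda^2\leq C\big(\|\Lambda f\|_*\|f\|_\lambda+\|f\|_*\|\Lambda f\|_\lambda\big)\|f\|_\lambda .
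\]
The truncations $\min(\lambda,J)$ of an $r'$-weight are again $r'$-weights. By Gronwall's lemma and monotone convergence, we obtain for every weight $\lambda$
\begin{equation}\label{eq:apriori}
\|f(t)\|_\lambda\leq\|f_\ini\|_\lambda\exp\Big(C\int_0^t\|f\|_*\Big).
\end{equation}
For the truncations of $\lambda_k=(k+1)^r$, the derivative above is also at most $C\|\Lambda f\|_{H^r}\|f\|_{H^r}^2$. Integrating and letting $J\to\infty$, we get
\begin{equation}\label{eq:apriori2}
\|f(t)\|_{H^r}\leq\|f_\ini\|_{H^r}\exp\Big(C\int_0^t\|\Lambda f\|_{H^r}\Big).
\end{equation}

\emph{Adapted weights.} Every compact subset of $H^r$ is bounded for some $(r+1)$-weight $\lambda$ with $\lambda_k/(k+1)^r\to\infty$. Indeed, choose $0=k_0<k_1<\cdots$ with increasing gaps such that, for $i\geq1$, the $H^r$-norms of the tails beyond $k_i$ are at most $2^{-i}$ on the given set. Then let $\lambda_k/(k+1)^r$ be the piecewise affine function with value $i+1$ at $k_i$. As the $Q_k$ have finite rank, the closed balls of $\|\cdot\|_\lambda$ are compact in $H^r$. On them, the topologies of $H^r$ and $L^2$ therefore agree.

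\emph{Existence.} Put $Q_{\leq J}=Q_0+\dots+Q_J$. The Galerkin equation
\begin{equation}\label{eq:galerkin}
\dot f^J+Q_{\leq J}\Pi_\E(D_{\Lambda f^J}f^J)=0,\qquad f^J(0)=Q_{\leq J}f_\ini,
\end{equation}
is an ordinary differential equation on $Q_{\leq J}\E$, and the a priori bounds apply to it. In particular, $\frac{d}{dt}\|f^J\|_{H^r}^2\leq C\|f^J\|_{H^r}^3$. Hence $\|f^J\|_{H^r}\leq2\|f_\ini\|_{H^r}$ on $[0,T]$ for $T=(C\|f_\ini\|_{H^r})^{-1}$. By \eqref{eq:apriori}, the $f^J$ are also bounded there for a weight adapted to $f_\ini$, and the $\dot f^J$ are bounded in $L^2$. The Arzel\`a--Ascoli theorem gives a subsequence which converges in $C([0,T];H^r)$. By Proposition \ref{prop:estimates} \eqref{it:E2}, the limit solves \eqref{eq:transport} and is $C^1$ with values in $H^{r-1}$. This proves (i).

Item (ii) follows from \eqref{eq:apriori}, applied to a weight adapted to $f_\ini$ in $H^{r'}$. If $T^*<\infty$, then $\|f(t)\|_{H^r}\to\infty$ by (i), and so (iii) follows from \eqref{eq:apriori} and \eqref{eq:apriori2}.

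For (iv), let $K=1+\sup_{[0,T]}\|f\|_{H^r}$. For large $i$, the solutions $f^i$ exist on an interval of length $(CK)^{-1}$ and are bounded there by $2K$ in $H^r$. They are then bounded for a weight adapted to the convergent sequence of initial values. By \eqref{eq:stability}, they converge to $f$ uniformly in $L^2$, and hence in $H^r$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\section{THE TRANSPORT SYSTEM OF A CIRCULAR ELEMENT}\label{sec:circular}

Let $c=(s_1+is_2)/\sqrt2$ and $M_c=W^*(c)$. By a theorem of Voiculescu \cite{Voi90}, the polar decomposition is $c=z^{1/2}w$, where $w$ is a Haar unitary which is $*$-free from $z=cc^*$. The distribution of $z$ is carried by $(0,4)$ and has a smooth positive density there. We put
\[
S(x):=w^*xw,\qquad z_j:=S^j(z)\quad(j\in\Z),\qquad A:=W^*(z_j: j\geq0).
\]
The $z_j$ are free, $z_1=c^*c$, and $A=W^*(z)*S(A)$. The \emph{gauge automorphisms} $c\mapsto\zeta c$, with $|\zeta|=1$, preserve $\tau$, fix every $z_j$, and send $w$ to $\zeta w$.

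\subsection{A family of endomorphisms}

\begin{lemma}\label{lem:endo}
For every unitary $u\in A$, there is a trace-preserving normal $*$-endomorphism $\beta_u$ of $M_c$ with $\beta_u(z)=z$ and $\beta_u(w)=uw$. It maps $A$ into $A$. If $\beta_u$ is surjective, then $\beta_u(A)=A$.
\end{lemma}

\begin{proof}
Put $w'=uw$ and $z_j'=w'^{-j}zw'^j$. For $x\in A$, we have $w'^*xw'=S(u^*xu)\in S(A)$. Hence $z'_j\in S(A)$ for all $j\geq1$, and so $z_0'=z$ is free from $\{z'_j:j\geq1\}$. Conjugating by powers of $w'$, we see that every $z'_i$ is free from $\{z'_j:j>i\}$. Thus $(z_j')_{j\in\Z}$ is a free family with the same distribution as $(z_j)_{j\in\Z}$.

Every word in $z,w',w'^*$ can be rewritten as $x'w'^k$, with $x'$ a word in the $z_j'$. The gauge automorphisms multiply it by $\zeta^k$, so its trace vanishes for $k\neq0$. The same holds for $(z,w)$. Therefore $(z,w')$ and $(z,w)$ have the same $*$-distribution, which defines $\beta_u$. As $\beta_u(z_j)=z_j'$, we get $\beta_u(A)\subseteq A$.

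For $k\geq1$, we have $z'_{-k}=u_kz_{-k}u_k^*$, where $u_k=uS^{-1}(u)\cdots S^{1-k}(u)$ lies in $S^{1-k}(A)$. Since $z_{-k}$ is free from $S^{1-k}(A)$, so is $z'_{-k}$. This algebra contains $A$ and $z'_{-1},\dots,z'_{1-k}$. It follows that $W^*(z'_j:j<0)$ is free from $A$. By \eqref{eq:free}, the expectation $E_A$ therefore maps $W^*(z'_j:j\in\Z)$ into $\beta_u(A)$. By gauge invariance, it annihilates $x'w'^k$ for $k\neq0$. Hence $E_A(\beta_u(M_c))\subseteq\beta_u(A)$, which proves the last assertion.
\end{proof}

For selfadjoint $\kappa\in S(A)$ and $t\in\R$, the choice $u=S^{-1}(e^{it\kappa})$ gives an endomorphism with
\begin{equation}\label{eq:betakappa}
\beta^\kappa_t(c)=c\,e^{it\kappa}.
\end{equation}
Its free product with the identity on $W^*(s_3,\dots,s_n)$ is a trace-preserving endomorphism of $M$.

\subsection{Dyck words}

A word in $c,c^*$ is a \emph{Dyck word} if it contains both letters equally often and no initial segment contains $c$ more often than $c^*$. The span $\K$ of the Dyck words is a $*$-algebra. It is the smallest unital algebra which is closed under $x\mapsto c^*xc$.

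\begin{lemma}\label{lem:dyck}
The algebra $\K$ is weakly dense in $S(A)$ and invariant under all $Q_k$.
\end{lemma}

\begin{proof}
We have $c^*xc=z_1^{1/2}S(x)z_1^{1/2}$, so $\K\subseteq S(A)$. The weak closure of $\K$ contains $z_1$ and is closed under $x\mapsto c^*xc$. As $z_1$ has trivial kernel, it is closed under $S$, and so it contains all $z_j$ with $j\geq1$.

By multilinear extension, we obtain homogeneous Wick polynomials indexed by words in $c,c^*$. Note that $\tau(c^2)=0$ and $\tau(cc^*)=\tau(c^*c)=1$. By \eqref{eq:wick}, such a Wick polynomial is therefore the word itself plus a linear combination of words obtained from it by deleting adjacent pairs $cc^*$ or $c^*c$. These deletions preserve Dyck words. By induction on the length, $\K$ is spanned by the Wick polynomials indexed by Dyck words.
\end{proof}

Let $\E_c$ be the selfadjoint part of $L^2(S(A))$, and define $\Lambda$ on it by \eqref{eq:Lambda}. Then
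\begin{equation}\label{eq:Dc}
D_{\Lambda\kappa}c=ic\kappa,\qquad D_{\Lambda\kappa}c^*=-i\kappa c^*,\qquad D_{\Lambda\kappa}s_j=0\quad(j\geq3).
\end{equation}

\begin{proposition}\label{prop:system}
The pair $(\E_c,\Lambda)$ is a transport system. For $r>7/2$ and $\kappa\in\E_c\cap H^r$, we have $D_{\Lambda\kappa}\kappa\in\E_c$, so the associated equation is $\dot\kappa+D_{\Lambda\kappa}\kappa=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dyck}, the space $\E_c$ is invariant under all $Q_k$, and $Q_k\E_c\subseteq\K$. The map $\Lambda$ is bounded and shifts degrees by $\pm1$. For selfadjoint $\kappa\in\K$ and $q\in\Pol$, we differentiate $\tau(\beta_t^\kappa(q))=\tau(q)$ at $t=0$ and find $\tau(D_{\Lambda\kappa}q)=0$. By density, $\Lambda\E_c\subseteq\X$. Inserting one Dyck word into another gives a Dyck word, so \eqref{eq:Dc} shows that $D_{\Lambda\kappa}\K\subseteq\K$ for such $\kappa$. The last assertion follows by continuity.
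\end{proof}

\subsection{Reduction of the free Euler equations}\label{subsec:reduction}

For real $g\in C^\infty(\R)$, let $G=(G_1,G_2,0,\dots,0)$ be the smooth field with selfadjoint components given by
\[
(G_1+iG_2)/\sqrt2=c\,g(c^*c).
\]
For $g(x)=x^k$, this is the cyclic gradient of $(c^*c)^{k+1}/(k+1)$. By polynomial approximation, $\Pi G=0$ for every $g$.

\begin{theorem}\label{thm:reduction}
Let $\kappa_0\in\E_c\cap H^\infty$ satisfy $\kappa_0^2=g(c^*c)$ for some real $g\in C^\infty(\R)$. Let $v$ be the maximal solution of \eqref{eq:euler} with $v(0)=\Lambda\kappa_0$, and let $T^*$ be its lifetime. Then the following statements hold for $t<T^*$:
\begin{enumerate}
\item We have $v(t)=\Lambda\kappa(t)$, where $\kappa(t)\in\E_c\cap H^\infty$ and $\kappa(t)^2=g(c^*c)$.
\item We have $\dot v+D_vv+G=0$.
\item\label{it:auto} The endomorphism $\beta_t^{\kappa_0}$ is an automorphism of $M_c$, and it maps $\kappa(t)$ to $\kappa_0$.
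\end{enumerate}
\end{theorem}

Here $v$ is provided by Theorem \ref{thm:transport} for the system $(\X,\id)$. This is a transport system by Lemma \ref{lem:leray}, and its equation is \eqref{eq:euler} because $\Pi$ commutes with the involution.

\begin{proof}
Let $\kappa$ be the maximal solution for the system $(\E_c,\Lambda)$ with $\kappa(0)=\kappa_0$, defined on $[0,T_1)$. By Theorem \ref{thm:transport}, it is $C^1$ with values in every $H^r$. Put $v'=\Lambda\kappa$ and $\nabla=\frac{d}{dt}+D_{v'}$. Then $\nabla$ satisfies the Leibniz rule, and $\nabla\kappa=0$.

From \eqref{eq:Dc}, we get $D_{v'}(c^*c)=i[c^*c,\kappa]$. Hence $D_{v'}\,g(c^*c)=i[g(c^*c),\kappa]$ if $g$ is a polynomial. The formula extends to smooth $g$: test it against polynomials, use skew-symmetry, and approximate $g$ uniformly. Consequently, $y=\kappa^2-g(c^*c)$ satisfies $\nabla y=i[y,\kappa]$. Since $\tau(yD_{v'}y)=\tau(y[y,\kappa])=0$, the norm $\|y\|_2$ is constant, and so $y=0$. Now
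\[
\nabla(ic\kappa)=-c\kappa^2=-c\,g(c^*c),
\]
which means that $\dot v'+D_{v'}v'+G=0$. Applying $\Pi$ shows that $v'$ solves \eqref{eq:euler}. By uniqueness, $T_1\leq T^*$ and $v'=v$ on $[0,T_1)$. If $T_1<T^*$, then $\Lambda\kappa$ would be bounded in $H^r$ on $[0,T_1)$, contradicting Theorem \ref{thm:transport} \eqref{it:continuation}. So $T_1=T^*$, which proves (i) and (ii).

The exponential series converges in the Banach algebra $H^r$, and $\nabla(\kappa^j)=0$ for all $j$. Thus $\nabla e^{-it\kappa(t)}=-i\kappa(t)e^{-it\kappa(t)}$, and therefore $\nabla(ce^{-it\kappa(t)})=0$. Let $\gamma_t=\beta_{-t}^{\kappa(t)}$, so that $\gamma_t(c)=ce^{-it\kappa(t)}$. By the Leibniz rule, $\nabla\gamma_t(q)=0$ for every polynomial $q$ in $c,c^*$. Skew-symmetry then gives
\[
\|\kappa(t)-\gamma_t(q)\|_2=\|\kappa_0-q\|_2 .
\]
Letting $q\to\kappa_0$ in $L^2$, we find $\gamma_t(\kappa_0)=\kappa(t)$. Hence $\gamma_t(ce^{it\kappa_0})=c$, that is, $\gamma_t\circ\beta_t^{\kappa_0}=\id$. Since $\gamma_t$ is injective, $\beta_t^{\kappa_0}$ is its inverse. This proves (iii).
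\end{proof}

If $\kappa_0$ is itself a smooth function of $c^*c$, then the formula for $D_{v'}\,g(c^*c)$ shows that $D_{\Lambda\kappa_0}\kappa_0=0$. This gives the stationary solutions of Example \ref{ex:steady}.

\section{A NON-SURJECTIVE ENDOMORPHISM}\label{sec:nonsurj}

We now construct an element $\kappa_0$ as in Theorem \ref{thm:reduction} for which $\beta^{\kappa_0}_{\pi/2}$ is not surjective.

\subsection{The construction}

Let $F$ be the distribution function of $z$. It restricts to a diffeomorphism from $(0,4)$ onto $(0,1)$. Choose a smooth $\Theta:\R\to\R$ such that
\[
\Theta(x+\tfrac12)=\Theta(x)+\pi,\qquad\Theta=0\text{ on }[-\tfrac1{10},\tfrac1{10}],\qquad\Theta=\tfrac\pi2\text{ on }[\tfrac15,\tfrac3{10}].
\]
The function $\theta=\Theta\circ F$ is constant near $0$ and near $4$, and so it is smooth on $\R$. We put
\[
b:=e^{i\theta(z)},\qquad\omega:=\cos\theta(z).
\]
As $F(z)$ is uniformly distributed on $[0,1]$, we have $\tau(b)=\int_0^1e^{i\Theta(x)}dx=0$.

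Let $I_+,I_0,I_-\subset(0,4)$ be the preimages under $F$ of $(0,\frac1{10})$, $(\frac15,\frac3{10})$, and $(\frac25,\frac35)$. On these intervals, $\theta$ equals $0$, $\frac\pi2$, and $\pi$, respectively. Choose nonzero smooth functions with values in $[0,1]$ and with compact supports in $I_+$, $I_0$, and $I_-$. We denote their values at $z$ by $\chi_+$, $\varphi$, and $\chi_-$. Fix $0<\varepsilon\leq\frac1{10}$ and an integer $m$ such that
\begin{equation}\label{eq:supercritical}
ma>1,\qquad\text{where}\quad a:=8\varepsilon^2\,\|\chi_+\|_2^2\,\|\chi_-\|_2^2\,\|\varphi\|_2^4 .
\end{equation}
For a unitary $X\in A$, we define elements of $A$ by
\begin{align*}
h(X)&:=\varepsilon\big(\chi_+S(\varphi X\varphi)\chi_-+\chi_-S(\varphi X^*\varphi)\chi_+\big),\\
u(X)&:=e^{ih(X)}\,e^{i\pi\omega/2}\,e^{-ih(X)} .
\end{align*}

\begin{lemma}\label{lem:algebra}
The element $h=h(X)$ is selfadjoint, satisfies $\|h\|_\infty\leq\varepsilon$, and commutes with $\omega^2$. For $u=u(X)$, we have
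\[
\varphi u=\varphi\qquad\text{and}\qquad ubu^*=e^{4ih}b .
\]
\end{lemma}

\begin{proof}
Let $p_\pm$ be the spectral projections of $z$ for $I_\pm$, and put $p=p_++p_-$ and $J=p_+-p_-$. Then $h\in p_+Ap_-+p_-Ap_+$. This gives the norm bound, $h=php$, and $hJ=-Jh$. Since $\omega p=bp=J$, we have $\omega^2p=p$, and so $h$ commutes with $\omega^2$. From $\varphi h=\varphi\omega=0$, we get $\varphi u=\varphi$.

The elements $u$, $b$, and $h$ commute with $p$. On $1-p$, the unitary $u$ is a function of $z$, so that $ubu^*(1-p)=b(1-p)=e^{4ih}b(1-p)$. On $p$, we have $up=ie^{ih}Je^{-ih}=ie^{2ih}J$, and hence $ubu^*p=e^{2ih}Je^{-2ih}=e^{4ih}bp$.
\end{proof}

Finally, we put
\begin{equation}\label{eq:datum}
V:=S(b)\big(b\,S(b)\big)^{m-1}\in A,\qquad\kappa_0:=S\big(e^{ih(V)}\,\omega\,e^{-ih(V)}\big).
\end{equation}

\begin{lemma}\label{lem:datum}
We have $\kappa_0\in\E_c\cap H^\infty$, $\kappa_0^2=\cos^2\theta(c^*c)$, and $\beta_{\pi/2}^{\kappa_0}=\beta_{u(V)}$.
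\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth}, the elements $b=e^{i\theta(cc^*)}$ and $S(b)=e^{i\theta(c^*c)}$ are smooth, and hence so is $V$. The cutoff functions vanish near $0$. Therefore $\varphi w=(\varphi z^{-1/2})c$ is smooth, and so are $\chi_\pm w$. It follows that $S(\varphi V\varphi)=(\varphi w)^*V(\varphi w)$ is smooth, and likewise $S(h(V))$. Thus
\[
\kappa_0=e^{iS(h(V))}\cos\theta(c^*c)\,e^{-iS(h(V))}
\]
is a smooth selfadjoint element of $S(A)$. Its square is $S(\omega^2)$ by Lemma \ref{lem:algebra}. The last assertion holds because $e^{i\pi\kappa_0/2}=S(u(V))$.
\end{proof}

\subsection{The obstruction to surjectivity}

An inverse of $\beta_{u(V)}$ would produce an element of $A$ which is a function of $z$ and of its own shift. We show that such an element cannot be approximated by functions of finitely many $z_j$.

\begin{theorem}\label{thm:nonsurj}
The endomorphism $\beta=\beta_{u(V)}$ of $M_c$ is not surjective.
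\end{theorem}

\begin{proof}
Suppose that $\beta$ is an automorphism, with inverse $\gamma$. By Lemma \ref{lem:endo}, $X:=\gamma(V)$ is a unitary in $A$. By Lemma \ref{lem:algebra}, we have $\beta(\varphi w)=\varphi u(V)w=\varphi w$. So $\gamma$ fixes both $z$ and $\varphi w$. Since $S(\varphi V\varphi)=(\varphi w)^*V(\varphi w)$, it follows that $\gamma(h(V))=h(X)$ and $\gamma(u(V))=u(X)$. Applying $\gamma$ to $\beta(w)=u(V)w$ gives $\gamma(w)=u(X)^*w$. Put $h=h(X)$ and
\[
B:=u(X)\,b\,u(X)^*=e^{4ih}b .
\]
This is a unitary in $A$ with $\tau(B)=0$, and $\gamma(S(b))=\gamma(w)^*b\gamma(w)=S(B)$. From \eqref{eq:datum}, we obtain the fixed point equation
\begin{equation}\label{eq:fixed}
X=S(B)\big(b\,S(B)\big)^{m-1}.
\end{equation}

Let $E_j$ be the conditional expectation of $A$ onto $A_j=W^*(z_0,\dots,z_{j-1})$, where $A_0=\C$. Note that $A_{j+1}=W^*(z)*S(A_j)$. We write
\[
d_j(x):=\|x-E_jx\|_2,\qquad\delta_j:=d_j(B)^2=1-\|E_jB\|_2^2 .
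\]
Then $\delta_0=1$, and $\delta_j\to0$ because $B\in A$. Fix $j\geq0$. We estimate $\delta_{j+2}$ from below in three steps.

First, let $Y=\varphi X\varphi$. By \eqref{eq:fixed}, this is a word as in Section \ref{subsec:free} for the free product $W^*(z)*S(A)$, since $\tau(b)=\tau(B)=0$. So \eqref{eq:free} gives $\|Y\|_2^2=\|\varphi\|_2^4$ and $\|E_{j+1}Y\|_2^2=\|\varphi\|_2^4\,\|E_jB\|_2^{2m}$. Hence
\begin{equation}\label{eq:step1}
d_{j+1}(Y)^2=\|\varphi\|_2^4\big(1-(1-\delta_j)^m\big).
\end{equation}

Second, \eqref{eq:free} shows that $h-E_{j+2}h$ is the sum of $\varepsilon\chi_+S(Y-E_{j+1}Y)\chi_-$ and its adjoint. These two terms are orthogonal, because $\chi_+\chi_-=0$. As $Y-E_{j+1}Y$ has trace zero, another application of \eqref{eq:free} yields
\begin{equation}\label{eq:step2}
d_{j+2}(h)^2=2\varepsilon^2\|\chi_+\|_2^2\|\chi_-\|_2^2\;d_{j+1}(Y)^2 .
\end{equation}

Third, put $h'=E_{j+2}h$. Both $h$ and $h'$ have norm at most $\varepsilon$, so $\|h^k-h'^k\|_2\leq k\varepsilon^{k-1}d_{j+2}(h)$. Since $e^{2/5}<\frac32$, we get
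\[
\big\|e^{4ih}-e^{4ih'}-4i(h-h')\big\|_2\leq4(e^{4\varepsilon}-1)\,d_{j+2}(h)\leq2\,d_{j+2}(h).
\]
The projection $\id-E_{j+2}$ annihilates $e^{4ih'}$ and fixes $h-h'$. As $b$ is a unitary in $A_{j+2}$, we conclude that
\begin{equation}\label{eq:step3}
d_{j+2}(B)=d_{j+2}(e^{4ih})\geq2\,d_{j+2}(h).
\end{equation}

Together, \eqref{eq:step1}, \eqref{eq:step2}, and \eqref{eq:step3} give
\[
\delta_{j+2}\geq\Phi(\delta_j),\qquad\text{where}\quad\Phi(x):=a\big(1-(1-x)^m\big).
\]
The function $\Phi$ is increasing on $[0,1]$, with $\Phi(0)=0$ and $\Phi'(0)=ma>1$ by \eqref{eq:supercritical}. Hence there is $x_0\in(0,1]$ with $\Phi(x_0)\geq x_0$. From $\delta_0=1$, we obtain by induction that $\delta_{2j}\geq x_0$ for all $j$. This contradicts $\delta_j\to0$.
\end{proof}

\section{THE SOLUTIONS OF THE FREE EULER EQUATIONS}\label{sec:proofs}

It remains to deduce the theorems of the introduction. For Item \eqref{it:voi} of Theorem \ref{thm:local}, we recall from \cite[Sections 5--7]{Voi19} that $\mathcal C_{\infty,1}$ is the completion of $\Pol$ in the norm $\|f\|_\infty+2\max_j\|\partial_jf\|_1$. Here $\partial_jf$ is viewed as a finite rank operator on $L^2(M)$, and $\|\cdot\|_1$ is the trace norm. For bounded $v$, the derivation $D_v$ extends continuously to a map $\mathcal C_{\infty,1}\to L^1(M)$. A solution in this class is a curve of divergence-free fields with selfadjoint components in $\mathcal C_{\infty,1}$ which is differentiable in $L^1$ and satisfies the equations with a pressure term that is continuous in $L^1$.

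\begin{proof}[Proof of Theorem \ref{thm:local}]
Apply Theorem \ref{thm:transport} to the system $(\X,\id)$. This gives existence, uniqueness, and Items (i)--(iii). The lower bound in (iii) is the lower bound for the lifetime, applied to the initial value $v(t)$.

For (iv), let $v_\ini$ be polynomial. Let $v^J$ be the solution of \eqref{eq:galerkin}, with $J$ larger than the degree of $v_\ini$, and put $a_k=\|Q_kv^J\|_2$. Define
\[
\rho(t)=2ne^{-Kt},\qquad y(t)=\sum_k(k+1)\rho(t)^ka_k(t),\qquad K=2y(0)+1;
\]
note that $y(0)$ depends neither on $K$ nor on $J$. We consider only times with $\rho(t)\geq n\geq2$. Then $\sum_{l<k+m}(l+1)\rho^l\leq(k+m)\rho^{k+m}$. Since $(k+m)\min(k,m)\leq2km$, Lemma \ref{lem:block} gives
\[
\sum_l(l+1)\rho^l\,\|Q_lD_{v^J}v^J\|_2\leq2\sum_{k,m}k^2m\,\rho^{k+m}a_ka_m\leq2y\sum_kk(k+1)\rho^ka_k .
\]
The function $y$ is locally Lipschitz, and it follows that
\[
\dot y\leq(2y-K)\sum_kk(k+1)\rho^ka_k
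\]
almost everywhere. Hence $y(t)\leq y(0)$. Letting $J\to\infty$ along the convergent subsequence, we find that $\sum_k(k+1)n^k\|Q_kv(t)\|_2$ is bounded for small $t$.

Now let $f$ be homogeneous of degree $k$. By \eqref{eq:dwick}, $\partial_jf$ is a sum of $k$ operators of rank at most $n^k$ and of Hilbert--Schmidt norm at most $\|f\|_2$. So the norm of $f$ in $\mathcal C_{\infty,1}$ is at most $3(k+1)n^{k/2}\|f\|_2$. Therefore $\sum_kQ_kv(t)$ converges in $\mathcal C_{\infty,1}$, uniformly for small $t$. It also converges in $H^r$, so the two extensions of $D_{v(t)}$ agree on $v(t)$. Finally, $v$ is $C^1$ and the pressure term $(\id-\Pi)(D_vv)$ is continuous with values in $L^2$, and hence also in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Take $v_\ini=\Lambda\kappa_0$, with $\kappa_0$ given by \eqref{eq:datum}. By Lemma \ref{lem:datum} and Proposition \ref{prop:system}, this is a smooth element of $\X$, and Theorem \ref{thm:reduction} applies with $g=\cos^2\theta$. If $T^*>\pi/2$, then $\beta^{\kappa_0}_{\pi/2}=\beta_{u(V)}$ would be an automorphism by Theorem \ref{thm:reduction} \eqref{it:auto}. This contradicts Theorem \ref{thm:nonsurj}. Hence $T^*\leq\pi/2$, and the norms $\|v(t)\|_{H^r}$ tend to infinity by Theorem \ref{thm:local}.

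Since $\|c\|_\infty=2$ and $\kappa(t)^2=g(c^*c)\leq1$, Item (i) follows from \eqref{eq:Lambda}. Item (ii) holds because $(\id-\Pi)(D_vv)=-G$.

For Item \eqref{it:lagr}, let $\beta_t$ be the extension of $\beta_t^{\kappa_0}$ to $M$ which fixes $s_3,\dots,s_n$. By \eqref{eq:betakappa}, $\beta_t(s_j)$ is real-analytic in $t\in\R$. For $t<T^*$, Theorem \ref{thm:reduction} \eqref{it:auto} shows that $\beta_t$ is an automorphism and that
\[
\tfrac{d}{dt}\beta_t(c)=i\beta_t(c)\kappa_0=\beta_t(ic\kappa(t)).
\]
So $\beta_t$ is a Lagrangian flow of $v$. By \eqref{eq:free}, the expectation $E_{M_c}$ maps $\beta_{\pi/2}(M)$ into $\beta_{u(V)}(M_c)$, which is a proper subalgebra of $M_c$ by Theorem \ref{thm:nonsurj}. Hence $\beta_{\pi/2}$ is not surjective.
\end{proof}

\end{document}
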